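\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{ASS}[THM]{Assumption}
\newtheorem{ALG}{Algorithm}
\theoremstyle{remark}
\newtheorem{REM}{Remark}
\newtheorem{EX}[REM]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\setlist[enumerate]{label=(\roman*)}

\title{Local Convergence of Dykstra's Algorithm\\ for Non-convex Best Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dykstra's algorithm computes the projection onto an intersection of convex sets from the projections onto the individual sets. It is shown that the unmodified algorithm does the same, locally, for any finite number of prox-regular sets. If the sets are subtransversal at a common point, then the iterates from every nearby starting point converge to its nearest point in the intersection, along a path whose length is at most a constant times the initial distance. Conversely, this length estimate implies subtransversality. For smooth manifolds the convergence is linear. Two planar examples show that the algorithm can diverge if either assumption is dropped. The proof rests on a convex Lyapunov function, which is valid while the correction terms are small, and on a length estimate that keeps them small. As an application, Dykstra's correction turns Cadzow's iteration into a locally exact method for Hankel low-rank approximation.
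\end{abstract}

{\footnotesize\noindent\textbf{\textit{Keywords ---}} \textit{Dykstra's algorithm, best approximation, prox-regularity, subtransversality, finite length, structured low-rank approximation}

\noindent\textbf{\textit{AMS (2020) ---}} \textbf{90C26, 49J53, 65K05, 41A29}}

\section{Introduction}

Many approximation problems ask for the point closest to given data $z$ that satisfies several constraints,
\begin{equation}\label{eq:BA}
  \min_{x\in C}\ |x-z|\,,\qquad C:=C_1\cap\ldots\cap C_m\,,
\end{equation}
where each set $C_i$ is easy to project onto and $C$ is not. Projecting onto the sets in turn may find some point of $C$, but in general not the nearest one. Dykstra's algorithm repairs this by storing one correction term per set. For closed convex sets with a common point, it always converges to the solution of \eqref{eq:BA} \cite{Dyk83,BD86}.

Important instances of \eqref{eq:BA} are non-convex. For example, a noisy sum of exponentials is denoised by approximating its Hankel matrix by a Hankel matrix of low rank. The usual method, Cadzow's iteration \cite{Cad88}, alternates between the two projections, and its limit is known to be suboptimal \cite{DeM94,KPP20}. Dykstra's algorithm can be run on such problems at the same cost per step. The question is whether it still finds the nearest point.

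The existing analysis of the algorithm relies on convexity. It is a block coordinate descent method for the dual of \eqref{eq:BA} \cite{Han88,GM89}. Linear convergence is proved for polyhedra in \cite{DH94}, and rates for cone reducible convex sets are derived in \cite{WP23} from the Kurdyka--{\L}ojasiewicz (KL) property of the dual objective. We refer to \cite{NP26} for its role in matrix nearness problems. The dual objective involves the sets only through their support functions, so it cannot distinguish a set from its convex hull.

By contrast, the non-convex \emph{feasibility} problem has a well-developed local theory. Alternating projections are analyzed for manifolds in \cite{LM08} and for more general sets in \cite{LLM09,DIL15,NR16}. Averaged projections are treated in \cite{LLM09,ABS13} and inertial variants in \cite{Ochs18}. These results provide some point of $C$. For manifolds, the limit is close to the solution of \eqref{eq:BA} \cite{AC13}, and a similar statement holds for the Newton-type method in \cite{SS16}. Other splitting methods compute the resolvent of a sum of operators that are monotone up to a multiple of the identity \cite{DP20,ACT21}, a global property that normal cones of non-convex sets lack. For the Hankel problem, a splitting method that aims at the exact solution is proposed in \cite{CH15} without a convergence proof. To our knowledge, no convergence theorem for Dykstra's algorithm is available for non-convex sets, even locally and even for two transversal manifolds.

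The difficulty lies in the correction terms. The algorithm projects the sum of the iterate and a correction, and the corrections do not tend to zero. A prox-regular set behaves like a convex set only for short normal vectors. If the normal cones of the sets are linearly dependent, as in the Hankel problem, the corrections can in principle grow and cancel each other while the iterates remain close to the solution. This has to be excluded.

\paragraph{Contribution.} We answer the local question for prox-regular sets. Let the sets be prox-regular at $\bar x\in C$ and \emph{subtransversal} there, i.e., let the distance to $C$ be locally bounded by a multiple of the distances to the $C_i$. Then, for every $z$ near $\bar x$, Dykstra's algorithm
\begin{itemize}
  \item \emph{converges to the solution} of \eqref{eq:BA}, with error $o(k^{-1/2})$ after $k$ steps,
  \item has \emph{length at most $M\dist(z,C)$}, with $M$ independent of $z$, and
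  \item \emph{converges linearly} if the sets are $\mathcal C^2$-manifolds.
\end{itemize}
Neither transversality, nor uniqueness of multipliers, nor the KL property is assumed. The hypotheses are sharp in the following sense.
\begin{itemize}
  \item For prox-regular sets, the length estimate is \emph{equivalent} to subtransversality.
  \item The algorithm \emph{diverges} from almost every starting point for two tangent circles, and also for a line that crosses a certain $\mathcal C^1$-curve transversally.
\end{itemize}

The proof combines a convexified dual objective with a sum of squared past steps. Lyapunov functions with such a memory term are familiar from inertial methods \cite{OCBP14}. Using a length estimate to confine the iterates to a region where prox-regularity applies is a technique from \cite{ABS13} and, for multi-step methods, \cite{Ochs18}. There, the estimate comes from the KL inequality. Here, it comes from convexity, by an extension of the mean width argument of \cite{MP91,DDDL15}.

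\paragraph{Outline.} Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:abstract} proves an abstract length estimate, which serves as a tool. The \emph{main results}, Theorems~\ref{thm:capture}, \ref{thm:main} and~\ref{thm:linear}, are in Section~\ref{sec:dykstra}. Section~\ref{sec:examples} contains the \emph{counterexamples} and the application to \emph{Hankel low-rank approximation}.

\section{Preliminaries}\label{sec:prelim}

All spaces are Euclidean with norm $|\cdot|$. The closed ball of radius $\varepsilon$ around $x$ is $B_\varepsilon(x)$, and $B_\varepsilon:=B_\varepsilon(0)$. For a closed set $S$, the set of points in $S$ nearest to $u$ is $P_S(u)$, and $N_S(x)$ is the limiting normal cone at $x\in S$. The graphs of $P_S$ and $N_S$ are closed, and $x\in P_S(u)$ implies $u-x\in N_S(x)$ \cite[Chapter 6]{RW98}. Throughout, $m\ge2$ and $C_1,\ldots,C_m\subset\R^n$ are closed sets with intersection $C\neq\emptyset$.

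\begin{DEF}[prox-regularity {\cite[Exercise 13.31]{RW98}, \cite{PRT00}}]
A closed set $S$ is \emph{prox-regular} at $\bar x\in S$ if there are $\varepsilon,r>0$ such that
\begin{equation}\label{eq:PR}
  \scal{y}{x'-x}\le\frac{|y|}{2r}\,|x'-x|^2\qquad\text{for all } x,x'\in S\cap B_\varepsilon(\bar x),\ y\in N_S(x)\,.
\end{equation}
\end{DEF}

\begin{EX}
Closed convex sets, $\mathcal C^2$-manifolds, and sets defined by $\mathcal C^2$-constraints that satisfy the Mangasarian--Fromovitz condition are prox-regular \cite[Section 13.F]{RW98}. The set of matrices of rank at most $R$ is a smooth manifold around each matrix of rank $R$, and so it is prox-regular there.
\end{EX}

\begin{DEF}[subtransversality {\cite{KLT18}}]
The sets $C_1,\ldots,C_m$ are \emph{subtransversal} at $\bar x\in C$ if there are $\varepsilon,\kappa>0$ such that
\begin{equation}\label{eq:ST}
  \dist(x,C)\le\kappa\sum_{i=1}^m\dist(x,C_i)\qquad\text{for all } x\in B_\varepsilon(\bar x)\,.
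\end{equation}
\end{DEF}

This property is also called local linear regularity. It is implied by \emph{transversality}, which requires that vectors $y_i\in N_{C_i}(\bar x)$ sum to zero only if they all vanish \cite{KLT18}. The next two lemmas are standard, and we include their short proofs.

\begin{LEM}\label{lem:mult}
Let $x^*\in P_C(z)$, and let the inequality in \eqref{eq:ST} hold on a neighborhood of $x^*$. Then $z-x^*=\sum_i y_i^*$ for some $y_i^*\in N_{C_i}(x^*)$ with $|y_i^*|\le\kappa|z-x^*|$.
\end{LEM}
\begin{proof}
Assume $z\ne x^*$. Since $|x-z|+\dist(x,C)\ge|x^*-z|$ for all $x$, the point $x^*$ is a local minimizer of $|x-z|+\kappa\sum_i\dist(x,C_i)$. The limiting subdifferential of a sum of Lipschitz functions is contained in the sum of their subdifferentials, and that of $\dist(\cdot,C_i)$ at $x^*$ is $N_{C_i}(x^*)\cap B_1$ \cite[Corollary 10.9, Example 8.53]{RW98}. Fermat's rule gives $(z-x^*)/|z-x^*|\in\kappa\sum_i (N_{C_i}(x^*)\cap B_1)$.
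\end{proof}

\begin{LEM}\label{lem:clean}
Let each $C_i$ be a $\mathcal C^1$-manifold around $\bar x$ with tangent space $T_i$ at $\bar x$. If $C$ contains a $\mathcal C^1$-manifold $\mathcal M$ through $\bar x$ with tangent space $\bigcap_iT_i$ at $\bar x$, then the sets are subtransversal at $\bar x$.
\end{LEM}
\begin{proof}
Otherwise, there are $x_k\to\bar x$ outside $C$ with $\dist(x_k,C_i)=o(\dist(x_k,\mathcal M))$ for all $i$. Let $p_k$ be a nearest point to $x_k$ in $\mathcal M$. The unit vectors $(x_k-p_k)/|x_k-p_k|$ have a cluster point $u$, which is normal to $\mathcal M$ at $\bar x$. Replacing $x_k$ by a nearest point in $C_i$ shows that $u$ is a limit of secant directions of $C_i$. Hence $u\in\bigcap_iT_i$, a contradiction.
\end{proof}

\section{Abstract Length Estimate}\label{sec:abstract}

This section bounds the length of a descent sequence for a convex function by the distance from its first point to a minimizer. The minimizers may form an unbounded set. The KL property, which can fail for convex functions \cite{BDLM10}, is not used.

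\subsection{Nested Convex Sets}

Fix $c\in\,]0,1]$. A \emph{chain} in $\R^N$ consists of closed convex sets $K_0\supset\ldots\supset K_J$ and points $s_k\in K_k$ such that
\begin{equation}\label{eq:chain}
  c\,|s_{k+1}-s_k|\le\dist(s_k,K_{k+1})\qquad\text{for } 0\le k<J\,.
\end{equation}
We write $\ell(k,l):=\sum_{i=k}^{l-1}|s_{i+1}-s_i|$. The part of a chain between two indices is again a chain. By \eqref{eq:chain}, $s_k\in K_l$ with $l\ge k$ implies $\ell(k,l)=0$.

For $c=1$, the points are successive projections. They form a self-contracted sequence, whose length is controlled by the mean width of its convex hull \cite{MP91,DDDL15}. For $c<1$, a step may reduce the mean width by much less than its length. We show that this happens only near a long segment, and we remove such segments by induction. A different induction over dimensions is used for self-contracted curves in \cite{ST17}.

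For a non-empty compact convex set $S$ in a non-zero subspace $V\subset\R^N$, let
\[
  w(S):=\int\max_{x\in S}\scal{\omega}{x}\,d\omega
\]
be half of its mean width, where $d\omega$ is the uniform probability measure on the unit sphere of $V$. The functional $w$ is monotone, translation invariant, and linear with respect to non-negative Minkowski combinations. Let $\mu(t)>0$ be the smallest measure of a cap $\{\omega:|\omega-\omega_0|\le t\}$ in the dimensions $1,\ldots,N$.

\begin{LEM}\label{lem:width}
Let $S\subset S'\subset V$ be non-empty, compact and convex. Let $p\in S'$ and $\delta:=\dist(p,S)>0$.
\begin{enumerate}
  \item If $S'\subset B_t$, then $w(S')-w(S)\ge\frac\delta2\,\mu(\frac{\delta}{4t})$.
  \item For each $\Lambda>0$ there is $\gamma=\gamma(N,\Lambda)>0$ such that $w(S')-w(S)\ge\gamma\delta$, unless $S$ contains a segment $[g-e,g+e]$ with $|g-p|\le2\delta$ and $|e|\ge\Lambda\delta$.
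\end{enumerate}
\end{LEM}
\begin{proof}
(i) There is a unit vector $\omega_0$ with $\scal{\omega_0}{p-x}\ge\delta$ for all $x\in S$. As $|p-x|\le2t$, we have $\scal{\omega}{p-x}\ge\delta/2$ whenever $|\omega-\omega_0|\le\delta/(4t)$. Integrate over this cap.

(ii) Translate so that $p=0$, and suppose that no such segment exists. Take $x_0\in S$ with $|x_0|=\delta$. If $[g-e,g+e]\subset S$ and $\lambda:=\delta/|g|$, then $(1-\lambda)x_0+\lambda[g-e,g+e]$ is a segment in $S$ with midpoint in $B_{2\delta}$. Therefore,
\begin{equation}\label{eq:seg}
  |e|\le\Lambda|g|\qquad\text{whenever } [g-e,g+e]\subset S\,.
\end{equation}
Let $x=\alpha x'$ and $y=\beta y'$ with $x',y'\in S$ and $\alpha\ge\beta>0$. Put $g:=(x+y)/(\alpha+\beta)$ and $e:=\beta(x'-y')/(\alpha+\beta)$. The points $g\pm e$ lie in $[x',y']$, so \eqref{eq:seg} gives $\beta|x'-y'|\le\Lambda|x+y|$. It follows that
\[
  |y|\le\beta|g|+\beta|x'-y'|\le(1+\Lambda)|x+y|\qquad\text{and}\qquad|x|\le(2+\Lambda)|x+y|\,.
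\]
Thus $\max(|x|,|y|)\le(2+\Lambda)|x+y|$ on the convex cone generated by $S$.

Let $T:=\{x/|x|:x\in S\}$. By Carath\'eodory's theorem, each point in the convex hull of $T$ is a convex combination in which one weight is at least $1/(N+1)$. Splitting off this term shows that the point has norm at least $\eta:=1/((N+1)(2+\Lambda))$. By separation, there is a unit vector $\omega_0$ with $\scal{\omega_0}{x}\le-\eta|x|$ on $S$. For $|\omega-\omega_0|\le\eta/2$, we obtain $\scal\omega x\le-\eta\delta/2$ on $S$, whereas $0\in S'$. The claim holds with $\gamma=\frac\eta2\mu(\frac\eta2)$.
\end{proof}

\begin{LEM}[length of chains]\label{lem:chain}
There is $M=M(N,c)$ such that every chain in $\R^N$ satisfies $\ell(0,J)\le M\dist(s_0,K_J)$.
\end{LEM}
\begin{proof}
We prove the following statement for $j=N,N-1,\ldots,0$. The case $j=0$ is the lemma.
\begin{quote}
$(P_j)$ There are $\Lambda,M\ge1$, depending only on $N,c,j$, with this property. If $|s_0-\bar s|\le\delta$ and $K_J\supset\bar s+(U\cap B_{\Lambda\delta})$ for a subspace $U$ of dimension $j$, then $\ell(0,J)\le M\delta$.
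\end{quote}
For $j=N$, the hypothesis gives $s_0\in K_J$, so $\ell(0,J)=0$. Now let $j<N$, and assume $(P_{j+1})$ with constants $\Lambda',M'$. We may take $\bar s=0$ and $\delta>0$. Suppose that $K_J\supset U\cap B_R$, where $R$ is chosen in Step~3. Write $s_k=u_k+v_k$ with $u_k\in U$ and $v_k\in V:=U^\perp$, and put $A:=2+2/c$.

\emph{Step 1: slices.} For $t>0$ and $u\in U\cap B_R$, define
\[
  S^t_k(u):=\{v\in V\cap B_t: u+v\in K_k\}\,,\qquad W^t_k(u):=w(S^t_k(u))\in[0,t]\,.
\]
Each slice contains $0$. By convexity of $K_k$, the function $W_k^t$ is concave on $U\cap B_R$. Since its values lie in $[0,t]$, it is $(2t/R)$-Lipschitz on $U\cap B_{R/2}$. Moreover,
\[
  \varphi(k,t):=W_k^t(0)/t=w(\{v\in V\cap B_1: tv\in K_k\})\in[0,1]
\]
is non-increasing in $k$, and also in $t$, because $K_k$ is convex and contains $0$.

\emph{Step 2: parts of the chain inside a ball.} We claim that there is $\Gamma\ge2$, depending only on $N,c,\Lambda',M'$, such that the following holds. If $R\ge\Gamma t$ and $s_k\in B_t$ for $k'\le k\le k''$, then
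\begin{gather}
  \ell(k',k'')\le\Gamma t\,,\label{eq:claim1}\\
  \ell(k',k'')\ge\frac{t}{2A}\quad\Longrightarrow\quad\varphi(k',t)-\varphi(k'',t)\ge\frac1\Gamma\,.\label{eq:claim2}
\end{gather}
We drop the superscript $t$. For $k'\le k\le l\le k''$, set $\delta_{kl}:=\dist(v_k,S_l(u_k))$. This number is non-decreasing in $l$, and $\dist(s_k,K_l)\le\delta_{kl}\le t$. Call the pair $(k,l)$ \emph{short} if $\ell(k,l)\le3M'\delta_{kl}$. With $\gamma=\gamma(N,6\Lambda')$ from Lemma~\ref{lem:width}, we first show that
\begin{equation}\label{eq:gain}
  W_k(u_k)-W_l(u_k)\ge\gamma\delta_{kl}\qquad\text{if $(k,l)$ is not short.}
\end{equation}
Here $\delta_{kl}>0$, since otherwise $\ell(k,l)=0$. Note that $v_k\in S_k(u_k)$. If \eqref{eq:gain} fails, Lemma~\ref{lem:width}(ii) yields a segment $[g-e,g+e]\subset S_l(u_k)$ with $|g-v_k|\le2\delta_{kl}$ and $|e|\ge6\Lambda'\delta_{kl}$. The set $K_l$ contains both $u_k+[g-e,g+e]$ and $u_k+(U\cap B_{R/2})$. Taking their convex combination with weight $\lambda:=\delta_{kl}/(2t)\le\frac12$ on the latter gives
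\[
  K_l\supset s'+(1-\lambda)[-e,e]+(U\cap B_{\lambda R/2})\,,\qquad s':=u_k+(1-\lambda)g\,.
\]
We have $|s'-s_k|\le2\delta_{kl}+\lambda t\le3\delta_{kl}$. If $\Gamma\ge12\Lambda'$, the set on the right contains the ball of radius $3\Lambda'\delta_{kl}$ around $s'$ in $s'+U+\R e$. Then $(P_{j+1})$ shows that $(k,l)$ is short. This proves \eqref{eq:gain}.

Starting from $k=k'$, let $l\le k''$ be the first index for which $(k,l)$ is not short, replace $k$ by $l$, and repeat. The process stops at an index $\bar k$ for which $(\bar k,k'')$ is short. For each pair $(k,l)$ that occurs, $(k,l-1)$ is short. Hence $\ell(k,l-1)\le3M'\delta_{kl}$, and \eqref{eq:chain} gives
\[
  c\,|s_l-s_{l-1}|\le\dist(s_{l-1},K_l)\le\ell(k,l-1)+\delta_{kl}\,.
\]
Therefore, $\ell(k,l)\le7M'\delta_{kl}/c$. Put $\gamma_1:=c\gamma/(14M')$ and take $\Gamma\ge2/\gamma_1$. By \eqref{eq:gain} and Step~1,
\[
  W_k(u_k)-W_l(u_l)\ge\Big(2\gamma_1-\frac{2t}R\Big)\ell(k,l)\ge\gamma_1\ell(k,l)\,.
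\]
Summing over the pairs, we arrive at
\begin{equation}\label{eq:two}
  \gamma_1\ell(k',\bar k)\le W_{k'}(u_{k'})-W_{\bar k}(u_{\bar k})\qquad\text{and}\qquad\ell(\bar k,k'')\le3M'\delta_{\bar kk''}\,.
\end{equation}
This gives \eqref{eq:claim1} for $\Gamma\ge1/\gamma_1+3M'$.

Under the hypothesis of \eqref{eq:claim2}, one of the two lengths in \eqref{eq:two} is at least $t/(4A)$. If it is the first one, then $W_{k'}(u_{k'})-W_{\bar k}(u_{\bar k})\ge\gamma_1t/(4A)$. If it is the second one, then $\delta_{\bar kk''}\ge t/(12AM')$, and Lemma~\ref{lem:width}(i) yields $W_{\bar k}(u_{\bar k})-W_{k''}(u_{\bar k})\ge\gamma_2t$ with $\gamma_2:=\mu(\frac1{48AM'})/(24AM')$. Replacing the arguments by $0$ changes each term by at most $2t^2/R$. By monotonicity in $k$, in both cases
\[
  \varphi(k',t)-\varphi(k'',t)\ge\min\Big(\frac{\gamma_1}{4A},\gamma_2\Big)-\frac4\Gamma\,,
\]
which is at least $1/\Gamma$ for large $\Gamma$.

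\emph{Step 3: the chain stays in a ball.} Fix an integer $L>\Gamma$, and set $\Lambda:=\Gamma A^{L+1}$, $R:=\Lambda\delta$ and $t_i:=A^i\delta$. Suppose that the chain leaves $B_{t_L}$. For $0\le i\le L$, let $k_i$ be the first index with $|s_{k_i}|>t_i$. Since $0\in K_J$, \eqref{eq:chain} gives $|s_{k+1}|\le\frac A2|s_k|$, so $|s_{k_i}|\le t_{i+1}/2$. For $i<L$, the chain thus lies in $B_{t_{i+2}}$ up to the index $k_{i+1}$, and $\ell(k_i,k_{i+1})\ge t_{i+1}/2=t_{i+2}/(2A)$. By \eqref{eq:claim2} and monotonicity in $t$,
\[
  \varphi(k_i,t_{i+2})-\varphi(k_{i+1},t_{i+3})\ge1/\Gamma\,.
\]
Summation over $i<L$ gives $1\ge L/\Gamma$, a contradiction. So the chain stays in $B_{t_L}$, and \eqref{eq:claim1} proves $(P_j)$ with $M=\Gamma A^L$.
\end{proof}

\subsection{Descent Sequences}

Let $F\colon\R^N\to\R$ be convex and $a,b>0$. We consider a finite or infinite sequence $s_0,s_1,\ldots$ together with numbers $d_1,d_2,\ldots\ge0$. The following conditions, required for all $k\ge1$, are a variant of those in \cite{ABS13}.
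\begin{enumerate}[label=(H\arabic*)]
  \item $F(s_k)+a\,d_k^2\le F(s_{k-1})$.
  \item There is a subgradient of $F$ at $s_{k-1}$ with norm at most $b\,d_k$.
  \item $|s_k-s_{k-1}|\le b\,d_k$.
\end{enumerate}

\begin{COR}[abstract length estimate]\label{cor:abstract}
There is $M_0=M_0(N,a,b)$ such that (H1)--(H3) imply, for every minimizer $s^*$ of $F$,
\[
  \sum_{k\ge1}d_k\le M_0|s_0-s^*|\qquad\text{and}\qquad\sum_{k\ge1}\big(F(s_{k-1})-F(s^*)\big)\le M_0|s_0-s^*|^2\,.
\]
\end{COR}
\begin{proof}
The sets $K_k:=\{s:F(s)\le F(s_k)\}$ are closed, convex and nested, and they contain $s^*$. For $s\in K_k$, (H1) and (H2) give $ad_k^2\le F(s_{k-1})-F(s)\le bd_k|s-s_{k-1}|$. With (H3), we obtain
\[
  |s_k-s_{k-1}|\ge\dist(s_{k-1},K_k)\ge\frac ab\,d_k\ge\frac a{b^2}|s_k-s_{k-1}|\,.
\]
Every finite initial part is therefore a chain with $c=\min(1,a/b^2)$. Lemma~\ref{lem:chain} yields the first estimate, and also $|s_k-s^*|\le(1+M)|s_0-s^*|$. The second estimate follows from $F(s_{k-1})-F(s^*)\le bd_k|s_{k-1}-s^*|$.
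\end{proof}

\section{Local Convergence of Dykstra's Algorithm}\label{sec:dykstra}

We count single projections, and write $[k]$ for the element of $\{1,\ldots,m\}$ that is congruent to $k$ modulo $m$.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\begin{ALG}[Dykstra]\label{alg}\
\begin{itemize}
  \item \textbf{Optimization problem:} \eqref{eq:BA} with data $z\in\R^n$.
  \item \textbf{Initialization:} Set $x_0=z$ and $y_{1-m}=\ldots=y_0=0$.
  \item \textbf{Iterations $(k\ge1)$:} Update
  \[
    x_k\in P_{C_{[k]}}(x_{k-1}+y_{k-m})\,,\qquad y_k=x_{k-1}+y_{k-m}-x_k\,.
  \]
\end{itemize}
\end{ALG}
\end{minipage}}
\end{center}

Put $\Delta_k:=x_k-x_{k-1}$ and $I_k:=\{k-m+1,\ldots,k\}$. For all $k\ge1$, the update rule gives
\begin{equation}\label{eq:basic}
  y_k\in N_{C_{[k]}}(x_k)\,,\qquad y_k=y_{k-m}-\Delta_k\,,\qquad z=x_k+\sum_{j\in I_k}y_j\,.
\end{equation}
We first analyze the algorithm for a single $z$ that admits multipliers.

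\begin{ASS}\label{ass}
There are $x^*\in C$, $\varepsilon,r>0$ and $y_i^*\in N_{C_i}(x^*)$ such that
\begin{itemize}
  \item each $C_i$ satisfies \eqref{eq:PR} on $B_\varepsilon(x^*)$ with the constant $r$, and
  \item $z-x^*=\sum_{i=1}^my_i^*$.
\end{itemize}
We write $Y:=\sum_i|y_i^*|$.
\end{ASS}

\subsection{A Convex Lyapunov Function}\label{sec:lyap}

Let Assumption~\ref{ass} hold, and translate so that $x^*=0$. Set
\[
  \rho:=\frac1{10m^2}\,,\qquad\theta:=1-m\rho\in[\tfrac12,1]\,,
\]
and suppose that $Y\le\rho r$. We call $(x,y)$ \emph{admissible} for $C_i$ if $x\in C_i\cap B_\varepsilon$, $y\in N_{C_i}(x)$ and $|y|\le\rho r$. For such a pair, \eqref{eq:PR} gives
\begin{equation}\label{eq:hypo}
  \scal y{x'-x}\le\frac\rho2|x'-x|^2\qquad\text{for all } x'\in C_i\cap B_\varepsilon\,.
\end{equation}
In place of the support function of $C_i$, we use
\[
  \sigma_i(q):=\max_{x'\in C_i\cap B_\varepsilon}\ \scal q{x'}-\frac\rho2|x'|^2\,.
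\]
This function is finite and convex, and it is non-negative because $0\in C_i$. Inequality \eqref{eq:hypo} says exactly that the maximum for $q=y+\rho x$ is attained at $x$. Hence, for admissible pairs,
\begin{equation}\label{eq:sigma}
  x\in\partial\sigma_i(y+\rho x)\qquad\text{and}\qquad\sigma_i(y+\rho x)=\scal yx+\frac\rho2|x|^2\,.
\end{equation}
For $q=(q_1,\ldots,q_m)$ and $h=(h_0,\ldots,h_{m-2})$ with blocks in $\R^n$, define
\[
  D(q):=\frac1{2\theta}\Big|z-\sum_{i=1}^mq_i\Big|^2+\sum_{i=1}^m\sigma_i(q_i)\,,\qquad
  Q(h):=\sum_{i=0}^{m-2}\frac{m-1-i}{8m}|h_i|^2\,,
\]
and $F(q,h):=D(q)+Q(h)$. Then $F$ is convex and non-negative on $\R^N$, where $N=n(2m-1)$. The pairs $(0,y_i^*)$ are admissible, so $F$ vanishes at $s^*:=(y_1^*,\ldots,y_m^*,0)$.

For $k\ge m$, we encode the state of the algorithm as $s_k:=(q^k,h^k)$, where
\[
  q^k_{[j]}:=y_j+\rho x_j\quad(j\in I_k)\,,\qquad h^k:=(\Delta_k,\ldots,\Delta_{k-m+2})\,.
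\]
Let $d_k:=(\sum_{j\in I_k}|\Delta_j|^2)^{1/2}$. An index $j\ge1$ is called admissible if $(x_j,y_j)$ is admissible for $C_{[j]}$.

\begin{LEM}\label{lem:lyap}
We have $|x_k|^2\le9F(s_k)$ for all $k\ge m$. If $k>m$ and the indices $k-m,\ldots,k$ are admissible, then (H1)--(H3) hold at $k$ with $a=1/(16m)$ and $b=3m$.
\end{LEM}
\begin{proof}
Let $\eta_k:=\max_{j\in I_k}|x_j-x_k|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:eta}
  \eta_k^2\le m|h^k|^2\le\min\big(md_k^2,\ md_{k+1}^2,\ 8m^2Q(h^k)\big)\,.
\end{equation}
By \eqref{eq:basic},
\begin{equation}\label{eq:xi}
  \xi_k:=\frac1\theta\Big(z-\sum_iq_i^k\Big)=x_k+\frac\rho\theta\sum_{j\in I_k}(x_k-x_j)\,,\qquad\text{so}\qquad|\xi_k-x_k|\le\frac{\eta_k}{5m}\,.
\end{equation}
Thus $|\xi_k-x_k|^2\le Q(h^k)$. Together with $|\xi_k|^2\le4D(q^k)$, this proves the first claim.

(H1) The vectors $q^{k-1}$ and $q^k$ differ only in the block $[k]$, which increases by
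\[
  e_k:=-\Delta_k+\rho(x_k-x_{k-m})\,,\qquad\text{where}\quad|e_k+\Delta_k|\le\rho\sqrt m\,d_k\,.
\]
We expand the quadratic part of $D$ and use $x_k\in\partial\sigma_{[k]}(q^k_{[k]})$ from \eqref{eq:sigma}. This gives
\[
\begin{split}
  D(q^{k-1})-D(q^k)&\ge\scal{\xi_k-x_k}{e_k}+\frac{|e_k|^2}{2\theta}\ge\frac{|e_k|^2}4-|\xi_k-x_k|^2\\
  &\ge\frac{|\Delta_k|^2}8-\frac{\rho^2m}4d_k^2-\frac{d_k^2}{25m}\ge\frac{|\Delta_k|^2}8-\frac{d_k^2}{16m}\,.
\end{split}
\]
The weights in $Q$ are chosen such that
\[
  Q(h^{k-1})-Q(h^k)=\frac{d_k^2}{8m}-\frac{|\Delta_k|^2}8\,.
\]
Adding the two relations yields (H1).

(H2) By \eqref{eq:sigma}, the vector whose block $[j]$ is $x_j-\xi_{k-1}$, $j\in I_{k-1}$, is a subgradient of $D$ at $q^{k-1}$. By \eqref{eq:eta} and \eqref{eq:xi}, each block has norm at most $2\eta_{k-1}\le2\sqrt m\,d_k$. Moreover, $|\nabla Q(h^{k-1})|\le d_k/4$. The resulting subgradient of $F$ has norm at most $3md_k$.

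(H3) We have $|s_k-s_{k-1}|\le|e_k|+|h^k|+|h^{k-1}|\le4d_k\le3md_k$.
\end{proof}

\subsection{Attraction to the Nearest Point}

Lemma~\ref{lem:lyap} applies only while the indices are admissible. The length estimate shows that they always are.

\begin{THM}[attraction]\label{thm:capture}
There are $\tau,M>0$, depending only on $n$ and $m$, with the following property. If Assumption~\ref{ass} holds with $Y\le\tau\min(\varepsilon,r)$, then $P_C(z)=\{x^*\}$, and the sequence generated by Algorithm~\ref{alg}
\begin{itemize}
  \item is uniquely determined,
  \item has length $\sum_{k\ge1}|x_k-x_{k-1}|\le MY$, and
  \item converges to $x^*$, with $|x_k-x^*|\le MY/\sqrt k$ and $|x_k-x^*|=o(k^{-1/2})$.
\end{itemize}
For each $i$, the corrections $y_{i+lm}$ converge to a vector in $N_{C_i}(x^*)$ as $l\to\infty$, and these limits sum to $z-x^*$.
\end{THM}
\begin{proof}
We use the notation of Section~\ref{sec:lyap}, so $x^*=0$ and $|z|\le Y$. Let $M_0$ be the constant of Corollary~\ref{cor:abstract} for the parameters in Lemma~\ref{lem:lyap}, and put
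\[
  M_1:=2^m+2^{m+2}M_0\,,\qquad M_2:=1+2M_1\,,\qquad\tau:=\rho/M_2\,.
\]
The first $m$ steps are plain projections onto sets that contain $0$. Hence $|y_k|=|\Delta_k|\le|x_{k-1}|$ and $|x_k|\le2^kY$ for $1\le k\le m$. It follows that
\[
  \sum_{k=1}^m|\Delta_k|\le2^mY\qquad\text{and}\qquad|s_m-s^*|\le2^{m+2}Y\,.
\]

Suppose that $k\ge0$ and that the indices $1,\ldots,k$ are admissible. We claim that
\begin{equation}\label{eq:len}
  \sum_{j=1}^k|\Delta_j|\le M_1Y\,.
\end{equation}
For $k\le m$, this was just shown. For $k>m$, apply Lemma~\ref{lem:lyap} and Corollary~\ref{cor:abstract} to $s_m,\ldots,s_k$, and use $|\Delta_j|\le d_j$. By \eqref{eq:basic} and \eqref{eq:len}, we have $|x_k|\le(1+M_1)Y$ and $|y_j|\le M_1Y$ for $j\le k$. The next point to be projected, $u:=x_k+y_{k+1-m}$, therefore satisfies
\[
  |u|\le M_2Y\le\rho\min(\varepsilon,r)\,.
\]
Since $0\in C_{[k+1]}$, every $x\in P_{C_{[k+1]}}(u)$ satisfies $|u-x|\le|u|\le\rho r$ and $|x|\le2|u|\le\varepsilon$. So $(x,u-x)$ is admissible. If $x'$ is another nearest point, adding \eqref{eq:hypo} for the two pairs gives $|x-x'|^2\le\rho|x-x'|^2$, hence $x=x'$.

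By induction, the sequence is unique, all indices are admissible, and \eqref{eq:len} holds for all $k$. In particular,
\begin{equation}\label{eq:stay}
  |x_k|\le\rho\varepsilon\qquad\text{for all } k\,.
\end{equation}
Corollary~\ref{cor:abstract} now applies to the infinite sequence and gives
\begin{equation}\label{eq:sumF}
  \sum_{k\ge m}F(s_k)\le4^{m+2}M_0Y^2\,.
\end{equation}
The terms are non-increasing. Therefore, $(k-m+1)F(s_k)$ is bounded by the right hand side and tends to zero. As $|x_k|^2\le9F(s_k)$, both rates follow. The statement on the corrections follows from \eqref{eq:basic}, \eqref{eq:len} and the closedness of the normal cone mappings.

Finally, let $x\in P_C(z)$. Then $|x|\le2Y\le\varepsilon$, and \eqref{eq:PR} gives
\[
  0\ge|z-x|^2-|z|^2=|x|^2-2\sum_i\scal{y_i^*}x\ge(1-Y/r)|x|^2\,.
\]
Since $Y<r$, we conclude that $x=0$.
\end{proof}

Theorem~\ref{thm:capture} needs no constraint qualification beyond the existence of small multipliers. Subtransversality provides them for all $z$ in a neighborhood.

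\begin{THM}[local convergence of Dykstra's algorithm]\label{thm:main}
Let $C_1,\ldots,C_m$ be prox-regular at $\bar x\in C$. The following are equivalent.
\begin{enumerate}
  \item The sets are subtransversal at $\bar x$.
  \item There are $\delta,M>0$ such that, for every $z\in B_\delta(\bar x)$, problem \eqref{eq:BA} has a unique solution $x^*$, and Algorithm~\ref{alg} generates a unique sequence, which satisfies $|x_k-x^*|=o(k^{-1/2})$ and
  \begin{equation}\label{eq:mainlen}
    \sum_{k\ge1}|x_k-x_{k-1}|\le M\dist(z,C)\,.
  \end{equation}
  \item There are $\delta,M>0$ such that, for every $z\in B_\delta(\bar x)$, some sequence generated by Algorithm~\ref{alg} satisfies \eqref{eq:mainlen}.
\end{enumerate}
\end{THM}
\begin{proof}
Choose $\varepsilon,r$ such that all sets satisfy \eqref{eq:PR} on $B_\varepsilon(\bar x)$.

(i)$\Rightarrow$(ii). Decrease $\varepsilon$ so that \eqref{eq:ST} holds as well. Let $\delta\le\varepsilon/4$, $z\in B_\delta(\bar x)$ and $x^*\in P_C(z)$. Then $B_{\varepsilon/2}(x^*)\subset B_\varepsilon(\bar x)$. By Lemma~\ref{lem:mult}, Assumption~\ref{ass} holds with the radius $\varepsilon/2$ and with $Y\le m\kappa\dist(z,C)\le m\kappa\delta$. Theorem~\ref{thm:capture} applies once $m\kappa\delta\le\tau\min(\varepsilon/2,r)$.

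(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). We may assume that $M\ge1$, $(1+M)\delta\le\varepsilon$ and $4M^2\delta\le r$. Let $z\in B_\delta(\bar x)$. By \eqref{eq:mainlen}, the iterates converge to a point $\hat x$, which lies in every $C_i$. The number $t:=|z-\hat x|$ satisfies $\dist(z,C)\le t\le M\delta$. By \eqref{eq:basic}, the corrections converge to vectors $\hat y_i\in N_{C_i}(\hat x)$ with $\sum_i\hat y_i=z-\hat x$ and $\sum_i|\hat y_i|\le Mt$. Take $p_i\in P_{C_i}(z)$. Then $\hat x,p_i\in B_\varepsilon(\bar x)$ and $|p_i-\hat x|\le2t$, so \eqref{eq:PR} gives
\[
  t^2=\sum_i\scal{\hat y_i}{z-p_i}+\sum_i\scal{\hat y_i}{p_i-\hat x}\le Mt\max_i\dist(z,C_i)+\frac{2Mt}r\,t^2\,.
\]
As $2Mt/r\le\frac12$, we obtain $\dist(z,C)\le t\le2M\max_i\dist(z,C_i)$.
\end{proof}

\begin{REM}
The result is local. The constants that come from Lemma~\ref{lem:chain} grow quickly with the dimension, and we have not tried to optimize them.
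\end{REM}

\subsection{Linear Convergence for Manifolds}

\begin{THM}[linear rate]\label{thm:linear}
Let $C_1,\ldots,C_m$ be $\mathcal C^2$-manifolds around $\bar x$ that are subtransversal at $\bar x$ with constant $\kappa$. Then there are $\delta,M>0$ such that, for all $z\in B_\delta(\bar x)$ and $k\ge0$,
\[
  |x_k-x^*|\le M\Big(1-\frac1{96m^2(1+\kappa m)^2}\Big)^{k/2}\dist(z,C)\,,
\]
where $x^*$ is the solution of \eqref{eq:BA}.
\end{THM}
\begin{proof}
We continue the proof of (i)$\Rightarrow$(ii), with $\varepsilon$ so small that the normal cones are subspaces on $B_\varepsilon(\bar x)$. Translate so that $x^*=0$. If $(x,y)$ is admissible, then so is $(x,-y)$. Hence \eqref{eq:hypo} holds with an absolute value on the left.

Fix $k\ge m$, and set $\nu:=(1+\kappa m)\sqrt m\,d_{k+1}$. Let $p\in P_C(x_k)$. By \eqref{eq:stay}, the point $p$ lies in the ball on which \eqref{eq:hypo} is valid. By \eqref{eq:ST}, we have $|p-x_k|\le\kappa m\eta_k$. With \eqref{eq:eta}, this shows that $|p-x_k|$, $|x_j-x_k|$ and $|x_j-p|$ are at most $\nu$ for all $j\in I_k$. Since $x_k=\sum_iy_i^*-\sum_{j\in I_k}y_j$ and $m\rho\le\frac1{20}$, we obtain
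\[
\begin{split}
  \tfrac12|x_k|^2-\tfrac12\nu^2\le\scal{x_k}p&=\sum_i\scal{y_i^*}p-\sum_{j\in I_k}\scal{y_j}{x_j}+\sum_{j\in I_k}\scal{y_j}{x_j-p}\\
  &\le\frac{m\rho}2\big(2(|x_k|+\nu)^2+\nu^2\big)\le\tfrac1{10}|x_k|^2+\tfrac18\nu^2\,.
\end{split}
\]
Thus $|x_k|\le2\nu$. It follows that $|\xi_k|\le3\nu$ and $|x_j|\le3\nu$ for $j\in I_k$. By \eqref{eq:sigma} and the two-sided form of \eqref{eq:hypo}, we have $\sigma_{[j]}(q^k_{[j]})\le\rho|x_j|^2$. Therefore,
\[
  F(s_k)\le\tfrac92\nu^2+9m\rho\nu^2+\tfrac18\nu^2\le6m(1+\kappa m)^2d_{k+1}^2\,.
\]
Together with (H1), this gives $F(s_{k+1})\le\big(1-\frac1{96m^2(1+\kappa m)^2}\big)F(s_k)$. The claim follows from \eqref{eq:sumF}, the bound $|x_k|^2\le9F(s_k)$, the bound $|x_k|\le2^mY$ for $k\le m$, and $Y\le m\kappa\dist(z,C)$.
\end{proof}

\section{Counterexamples and an Application}\label{sec:examples}

\subsection{Divergence without the Assumptions}

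Both examples use the same observation. Suppose that the iterates converge to $\hat x$ and that the corrections are bounded. Passing to a subsequence in \eqref{eq:basic} and using the closed graph of the projections, we find vectors $\hat y_i$ with
\begin{equation}\label{eq:nec}
  \hat x\in C\,,\qquad\hat x\in P_{C_i}(\hat x+\hat y_i)\quad\text{for all } i\,,\qquad z-\hat x=\sum_i\hat y_i\,.
\end{equation}

\begin{EX}[without subtransversality]
Let $C_i\subset\R^2$ be the circle with center $(0,i)$ and radius $i$, for $i=1,2$. Both sets are prox-regular, and $C=\{0\}$. We claim that every sequence generated by Algorithm~\ref{alg} diverges if $z=(z_1,z_2)$ with $z_1\neq0$.

Suppose that $x_k$ converges. Its limit is $0$, so the outer unit normals $n_k$ of $C_{[k]}$ at $x_k$ tend to $(0,-1)$. Since $x_k$ is nearest to $x_k+y_k$, we have $y_k=t_kn_k$ with $t_k\ge-2$. The sums $t_kn_k+t_{k-1}n_{k-1}=z-x_k$ are bounded, so the $t_k$ are also bounded from above. By \eqref{eq:nec}, $z$ is a sum of two vertical vectors, a contradiction.
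\end{EX}

\begin{EX}[without prox-regularity]
Let $C_1=\{0\}\times\R$ and $C_2=\{(t,t|t|^{1/2}):t\in\R\}$. These are semi-algebraic $\mathcal C^1$-manifolds that meet transversally in $C=\{0\}$. Alternating projections converge locally at a linear rate \cite{LLM09}. However, every sequence generated by Algorithm~\ref{alg} diverges if $z_2\ne0$.

Suppose that $x_k$ converges, necessarily to $0$. The corrections for $C_1$ are horizontal, and those for $C_2$ lie on lines that tend to the vertical axis. Their sum is bounded, so both are bounded. Then \eqref{eq:nec} gives $\hat y_2=(0,z_2)$ and $0\in P_{C_2}(\hat y_2)$. This is false, since
\[
  |(t,t|t|^{1/2})-\hat y_2|^2-|\hat y_2|^2=t^2+|t|^3-2z_2\,t|t|^{1/2}
\]
is negative for small $t$ with the sign of $z_2$.
\end{EX}

\subsection{Application: Hankel Low-Rank Approximation}

We regard $\mathbb C^{n_1\times n_2}$ with the Frobenius norm as a real Euclidean space. Let $1\le R<\min(n_1,n_2)$, let $C_1$ be the set of matrices of rank at most $R$, and let $C_2$ be the subspace of Hankel matrices. The projections are a truncated singular value decomposition and an averaging of anti-diagonals. Algorithm~\ref{alg} without the corrections is Cadzow's iteration.

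\begin{COR}\label{cor:hankel}
Let $\bar X_{ij}=\sum_{l=1}^R\alpha_l\zeta_l^{\,i+j}$ for $0\le i<n_1$ and $0\le j<n_2$, with distinct $\zeta_l\in\mathbb C$ and non-zero $\alpha_l\in\mathbb C$. For every matrix $Z$ sufficiently close to $\bar X$, there is a unique nearest Hankel matrix of rank at most $R$, and Algorithm~\ref{alg} started at $Z$ converges to it at a linear rate.
\end{COR}
\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:clean} and apply Theorems~\ref{thm:main} and~\ref{thm:linear}. All dimensions are complex. Identify vectors with polynomials through their coefficients, and put $\pi(t):=\prod_l(t-\zeta_l)$. The Vandermonde factorization of $\bar X$ shows that it has rank $R$. It also shows that $u^\top\bar X=0$ and $\bar Xv=0$ hold exactly when $u$ and $v$, respectively, are multiples of $\pi$. Hence $C_1$ is a smooth manifold around $\bar X$, with tangent space
\[
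  T_1=\{H: u^\top Hv=0\text{ for all multiples $u,v$ of $\pi$ with }\deg u<n_1,\ \deg v<n_2\}\,.
\]
A Hankel matrix $H$ corresponds to the linear functional $\psi$ on polynomials of degree at most $n_1+n_2-2$ for which $u^\top Hv=\psi(uv)$. It belongs to $T_1$ if and only if $\psi$ annihilates the multiples of $\pi^2$. Thus $T_1\cap C_2$ has dimension $2R$.

The map $(\alpha,\zeta)\mapsto(\sum_l\alpha_l\zeta_l^{\,i+j})_{ij}$ takes values in $C$. Its partial derivatives correspond to the functionals $f\mapsto f(\zeta_l)$ and $f\mapsto\alpha_lf'(\zeta_l)$, which are linearly independent by Hermite interpolation. Locally, its image is therefore a manifold in $C$ of dimension $2R$, whose tangent space at $\bar X$ must be $T_1\cap C_2$.
\end{proof}

\begin{REM}
By the same dimension count, $T_1+C_2$ has codimension $(n_1-R-1)(n_2-R-1)$. So the sets are not transversal if $R\le\min(n_1,n_2)-2$, and the multipliers form an unbounded set. A theorem that assumed transversality would not cover this application.
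\end{REM}

\section{Conclusions}

We showed that Dykstra's algorithm solves the best approximation problem locally for prox-regular, subtransversal sets, with a linear rate for manifolds. For prox-regular sets, subtransversality is equivalent to a linear bound on the length of the iterates, and the algorithm can diverge when either assumption fails. The analysis treats the algorithm as a descent method for a convex function with memory, and bounds its length in order to keep the corrections within the range of prox-regularity. For Hankel low-rank approximation with small noise, adding Dykstra's correction to Cadzow's iteration yields the optimal approximation.

\end{document}
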